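\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof that the Fuglede Conjecture holds in $\Z_p \times \Z_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iosevich, Mayeli and Pakianathan proved that a nonempty subset of $\Z_p^2$ is
spectral exactly when it tiles, and they restricted the possible sizes of
spectral sets in $\Z_p^d$. We prove their whole theorem, for every prime $p$,
by examining a single frequency at each step. The inputs are a dimension count
and the irreducibility of $1+u+\dots+u^{p-1}$. Direction sets, Fourier
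inversion, duality of spectral pairs and changes of coordinates are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a dimension $d \ge 1$, and write $V=\Z_p^d$. For $a \in V$
put $\chi_a(x)=e^{2\pi i (x \cdot a)/p}$. Given a nonempty set $E \subset V$,
let $L^2(E)$ be the space of complex functions on $E$, with inner product
$\langle f,g \rangle=\sum_{x \in E} f(x)\overline{g(x)}$, and set
$$ \widehat{E}(m)=\sum_{x \in E} \chi_m(x), \qquad \text{so that} \qquad
\langle \chi_a,\chi_b \rangle=\widehat{E}(a-b). $$
Only the zeros of $\widehat{E}$ matter, so we drop the customary sign and
normalizing factor. A set $A \subset V$ is a {\it spectrum} of $E$ if it has
two properties:

\begin{itemize}
\item (Completeness) The functions $\chi_a$, $a \in A$, span $L^2(E)$.
\item (Orthogonality) $\widehat{E}(a-a')=0$ whenever $a,a' \in A$ are distinct.
\end{itemize}

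\begin{definition} (Spectral Pair) When $A$ is a spectrum of $E$, we call
$(E,A)$ a {\bf spectral pair} and $E$ a {\bf spectral set}. \end{definition}

\begin{definition} (Tiling Pair) When $(x,\tau) \mapsto x+\tau$ is a bijection
from $E \times T$ onto $V$, we call $(E,T)$ a {\bf tiling pair} and say that
$E$ {\bf tiles} $V$ with partner $T$. \end{definition}

In 1974 Fuglede (\cite{Fu74}) conjectured that the analogous two properties of
a subset of $\mathbb{R}^d$ are equivalent. Tao (\cite{T04}) found spectral sets
that do not tile, and Kolountzakis and Matolcsi (\cite{KM06}) found tiles that
are not spectral. Both constructions begin in finite groups. So does the recent
one of Zhang (\cite{Zha26}), which refutes both implications in
$\Z_{60} \times \Z_{12}$ and in $\mathbb{R}^2$. For odd $p$, the conjecture
fails in $\Z_p^4$ (\cite{FS20}, \cite{Mat19}).

Iosevich, Mayeli and Pakianathan (\cite{IMP17}) showed that it is true in
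$\Z_p^2$. Their result was reproved by Aten et al.\ (\cite{A17}), and Kiss,
Malikiosis, Somlai and Vizer gave a simpler combinatorial proof in the appendix
of \cite{KMSV20}. It also follows from Zhou's lemmas on
$\Z_{p^k} \times \Z_{p^k}$ (\cite[Section 3]{Zho24}). A proof through weak
tilings that spectral sets tile is in \cite{KMMS22}, and Malikiosis
(\cite[Section 2]{Mal22}) gives a concise account of the corresponding
arguments in $\Z_p^3$.

\vskip.125in

Here is the theorem of \cite{IMP17}, all of which we prove below.

\begin{theorem} \label{main} Let $p$ be any prime and let $E \subset \Z_p^d$ be
nonempty.
\begin{itemize}
\item[i)] (Density) A set $A$ is a spectrum of $E$ precisely when $|A|=|E|$ and
$\widehat{E}(a-a')=0$ for any two distinct $a,a' \in A$.

\item[ii)] The only spectral pair $(E,A)$ with $|E|>p^{d-1}$ is
$(\Z_p^d,\Z_p^d)$.

\item[iii)] (Divisibility) If $E$ is spectral and $|E|>1$, then $p$ divides
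$|E|$.

\item[iv)] (Fuglede Conjecture in $\Z_p^2$) When $d=2$, the set $E$ is spectral
if and only if it tiles.
\end{itemize}
\end{theorem}

\begin{remark} The simplification centers on part ii), which is the main step
in showing that spectral sets tile. In \cite{IMP17}, \cite{A17} and
\cite{Mal22} it is proved in three stages: a large spectrum determines every
direction, hence $\widehat{E}$ vanishes away from the origin, hence $E=V$ by
Fourier inversion. As far as we know, the proof in \cite{KMSV20} also runs
through all the directions. Zhou's argument is the closest to ours. It
exchanges the roles of $E$ and $A$ and uses a dimension count to rule out that
every direction occurs. We instead expand one character from outside the
spectrum in the given basis. Any nonzero coefficient yields a family of
$p^{d-1}$ parallel lines, each meeting $A$ at most once. \end{remark}

\begin{remark} The remaining ingredients are known. Theorem \ref{equi} below
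and the proofs of parts i) and iii) are as in \cite{IMP17}, where Theorem
\ref{equi} is credited to Haessig et al. The choice of a frequency
perpendicular to a difference of the tiling partner appears, for $\Z_p^3$, in
\cite[Section 2]{Mal22}, which attributes its arguments to \cite{A17} and other
earlier work. In the plane this choice replaces the structure theorem for tiles
and the analysis of isotropic lines in \cite{IMP17}. Thus the saving over the
original proof is large, while the saving over the best pieces of the later
proofs taken together is modest and lies in part ii). \end{remark}

\section{Elementary properties of spectra}

Both lemmas below use only that each $\chi_a$ is a nonzero vector of $L^2(E)$.

\begin{lemma} (Density) \label{density} A set $A$ with the orthogonality
property is a spectrum of $E$ if and only if $|A|=|E|$. \end{lemma}

Indeed, nonzero pairwise orthogonal vectors are linearly independent, so they
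span $L^2(E)$ exactly when their number is $\dim L^2(E)=|E|$.

\begin{lemma} (Maximality) \label{maximal} If $A$ is a spectrum of $E$ and
$b \in V \setminus A$, then $\widehat{E}(b-a) \neq 0$ for some $a \in A$.
\end{lemma}

Otherwise the nonzero vector $\chi_b$ would be orthogonal to a basis of
$L^2(E)$.

\section{Proof of Theorem \ref{main}}

Part i) is Lemma \ref{density}. The other parts use one arithmetic fact, whose
short proof is given in Section \ref{last}.

\begin{theorem} \label{equi} (\cite{IMP17}) Let $E \subset V$ be nonempty and
let $m \in V$. Then $\widehat{E}(m)=0$ if and only if the $p$ numbers
$$ n(t)=|\{x \in E: x \cdot m=t\}|, \qquad t \in \Z_p, $$
are all equal. Consequently, for nonzero $r \in \Z_p$, we have
$\widehat{E}(rm)=0$ if and only if $\widehat{E}(m)=0$. \end{theorem}

For part ii), let $(E,A)$ be a spectral pair and suppose that some $b \in V$
lies outside $A$. Take $a$ from Lemma \ref{maximal} and put $m=b-a \neq 0$. By
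Theorem \ref{equi}, $\widehat{E}$ vanishes at no nonzero multiple of $m$, so by
orthogonality no two distinct points of $A$ differ by a multiple of $m$. Each
of the $p^{d-1}$ lines parallel to $m$ therefore contains at most one point of
$A$, and
$$ |E|=|A| \le p^{d-1}. $$
Hence $|E|>p^{d-1}$ forces $A=V$, and then $E=V$ because $|E|=|A|$.

\vskip.125in

For part iii), a spectrum of $E$ has $|E|>1$ points. Let $m$ be the difference
of two distinct ones. Then $\widehat{E}(m)=0$, and Theorem \ref{equi} gives
$|E|=p \, n(0)$.

\vskip.125in

For part iv), let $d=2$. If $m \neq 0$, each of the lines $x \cdot m=t$ has $p$
points, so $\widehat{V}(m)=0$. Thus $V$ has spectrum $V$ and tiling partner
$\{0\}$, while a single point has spectrum $\{0\}$ and tiling partner $V$. We
may now assume that $1<|E|<p^2$. We show that being spectral and tiling are
each equivalent to the following condition:
\begin{equation} \label{one}
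\text{for some $m \neq 0$, each of the $p$ lines $x \cdot m=t$ contains exactly
one point of $E$.}
\end{equation}

\begin{itemize}
\item Suppose that \eqref{one} holds. These lines are the cosets of the
subgroup $\{x: x \cdot m=0\}$, so $E$ tiles with that subgroup as partner.
Also $|E|=p$, and $\widehat{E}(rm)=0$ for all $r \neq 0$ by Theorem
\ref{equi}. By part i), $\{rm: r \in \Z_p\}$ is a spectrum of $E$.

\vskip.125in

\item Suppose that $E$ is spectral, and take $m$ as in part iii). The $p$ lines
contain equally many points of $E$, and $|E| \le p$ by part ii). This gives
\eqref{one}.

\vskip.125in

\item Suppose that $(E,T)$ is a tiling pair. Then $|E||T|=p^2$, so $|E|=|T|=p$.
Choose distinct $\tau,\tau' \in T$ and $m \neq 0$ with
$\tau \cdot m=\tau' \cdot m$. Two of the $p$ points of $T$ lie on the same line
$x \cdot m=t$, so one of these $p$ lines misses $T$, and
$\widehat{T}(m) \neq 0$ by Theorem \ref{equi}. However,
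$$ \widehat{E}(m)\widehat{T}(m)=\sum_{x \in E} \sum_{y \in T} \chi_m(x+y)
=\widehat{V}(m)=0. $$
Hence $\widehat{E}(m)=0$. Since $|E|=p$, Theorem \ref{equi} gives \eqref{one}.
\end{itemize}

This proves Theorem \ref{main}. \qed

\begin{remark} The proof is explicit. Let $E \subset \Z_p^2$ with $1<|E|<p^2$.
If $a \neq a'$ belong to a spectrum of $E$, then the line $(a-a')^{\perp}$ is a
tiling partner of $E$. If $\tau \neq \tau'$ belong to a tiling partner of $E$,
then the line $(\tau-\tau')^{\perp}$ is a spectrum of $E$. \end{remark}

\section{Proof of Theorem \ref{equi}} \label{last}

Put $\xi=e^{2\pi i/p}$ and
$$ P(u)=\sum_{t=0}^{p-1} n(t)u^t, \qquad Q(u)=1+u+\dots+u^{p-1}, $$
so that $P(\xi)=\widehat{E}(m)$ and $Q(\xi)=0$. Eisenstein's criterion at $p$,
applied to $Q(u+1)=\sum_{k=1}^{p} \binom{p}{k}u^{k-1}$, shows that $Q$ is
irreducible over $\mathbb{Q}$. Therefore $P(\xi)=0$ if and only if $Q$ divides
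$P$. As $\deg P \le \deg Q$, this happens exactly when $P$ is a constant
multiple of $Q$, that is, when the $n(t)$ are all equal. Replacing $m$ by $rm$
with $r \neq 0$ only permutes the $n(t)$, which gives the last assertion. \qed

\end{document}
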